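\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\sC}{\mathcal C}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sH}{\mathcal H}
\newcommand{\sP}{\mathcal P}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\sS}{\mathcal S}
\newcommand{\sW}{\mathcal W}
\newcommand{\ddb}{i\partial\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}

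\title{Holomorphic functions on canonical extensions of projective bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Denisi and H\"oring showed that the canonical extension $Z_M$ of an unstable ruled surface $M$ over an elliptic curve is not Stein. We show that holomorphic functions do not even separate the points of $Z_M$, and that $Z_M$ has no strictly plurisubharmonic function. More generally, either property forces $T_M$ to be nef for a large class of compact K\"ahler manifolds. This class contains all non-rational surfaces, all non-uniruled manifolds and the split projective bundles over them, and all projective bundles over irrational curves or over manifolds of general type. The statement is false for rational surfaces.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and main result}

A K\"ahler class $\omega\in H^1(M,\Omega_M)$ on a compact K\"ahler manifold $M$ classifies an affine bundle
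$$
\pi\colon Z_M:=Z_M^\omega\to M
$$
modelled on $\Omega_M$, called the \emph{canonical extension}. Greb and Wong \cite{GW20} asked whether $Z_M$ is Stein exactly when $T_M$ is nef, see also \cite[Conj.~1.1]{HP24}. For projective surfaces, H\"oring and Peternell \cite[Thm.~1.13]{HP24} and M\"uller \cite{Mue25} reduced the question to the surfaces $\PP(\sO_E\oplus L)$, where $E$ is an elliptic curve and $\deg L<0$. Denisi and H\"oring \cite[Thm.~1.2]{DH26} then proved that their canonical extensions are not Stein.

A Stein manifold is holomorphically convex, and its holomorphic functions separate points. The argument of \cite{DH26} refutes the first property: it finds a closed submanifold of $Z_M$ which is the product of $\C$ with a punctured affine cone. It leaves open whether $Z_M$ is an open subset of a Stein space, as happens for the del Pezzo threefold of degree five \cite{HP24b}. Our first result shows that the second property fails as well.

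\begin{theorem}\label{thm:ruled}
Let $L$ be a line bundle of negative degree on an elliptic curve $E$, and fix a K\"ahler class on $M=\PP(\sO_E\oplus L)$. There are a compact set $K\subset Z_M$ and a closed complex surface $S\subset Z_M$ such that every plurisubharmonic function $\psi$ on $Z_M$ is constant on $S$, with value at most $\max_K\psi$. In particular every holomorphic function on $Z_M$ is constant on $S$.
\end{theorem}

This suggests that for many manifolds the nefness of $T_M$ can be detected without any convexity assumption. Our main result confirms this in every dimension. Recall that a compact K\"ahler manifold $B$ is not uniruled if and only if $K_B$ is pseudoeffective \cite{Ou25}.

\begin{theorem}\label{thm:main}
Let $M$ be a compact K\"ahler manifold of one of the following types, where $B$ denotes a compact K\"ahler manifold of positive dimension.
\begin{enumerate}[\rm(A)]
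\item $M=\PP(\sE)\to B$, where $K_B$ is pseudoeffective and $\sE$ is a direct sum of projectively flat vector bundles.
\item $M=\PP(\sE)\to B$, where $B$ is of general type and $\sE$ is any vector bundle.
\item $M$ is a surface which is not rational.
\end{enumerate}
Then for every K\"ahler class on $M$ the following are equivalent:
\begin{enumerate}[\rm(1)]
\item $Z_M$ carries a continuous strictly plurisubharmonic function;
\item holomorphic functions separate the points of $Z_M$;
\item $Z_M$ is Stein;
\item $T_M$ is nef.
\end{enumerate}
\end{theorem}

The content of the theorem is that (1) and (2) imply (4). The function in (1) is not assumed to be an exhaustion, and no growth condition is imposed. Type (A) contains all projective bundles over curves of positive genus, since an indecomposable bundle on a curve is projectively flat \cite{Ati57}. It also contains all bundles $\PP(L_1\oplus\dots\oplus L_r)$ over non-uniruled manifolds. We allow rank one, so that $M=B$. In this case we prove a more precise statement.

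\begin{theorem}\label{thm:nonuniruled}
Let $M$ be a compact K\"ahler manifold with $K_M$ pseudoeffective which is not an \'etale quotient of a torus, and fix a K\"ahler class. Then every point of $Z_M$ lies on an affine line, contained in a fibre of $\pi$, on which all plurisubharmonic functions on $Z_M$ are constant.
\end{theorem}

The weaker conclusion that $Z_M$ is not Stein was conjectured in \cite[Conj.~1.11]{HP24}, and proved there for projective manifolds of dimension at most three.

Rational surfaces have to be excluded in (C): every Hirzebruch surface satisfies (2), see Example \ref{ex:hirzebruch}. We expect Theorem \ref{thm:main} to hold for arbitrary projective bundles over non-uniruled manifolds, but we do not prove this.

\subsection{Strategy of proof}

As in \cite{DH26}, we study a split bundle over a torus on the universal cover. In Section \ref{sec:tori} we write down holomorphic discs in $Z_M$ whose boundaries stay in a fixed compact set, and whose interiors sweep out a whole affine line. The maximum principle and Liouville's theorem then give Theorem \ref{thm:ruled}.

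For summands of higher rank we combine these discs with a minimum principle of Kiselman--Loeb type (Lemma \ref{lem:minimum}). It turns a plurisubharmonic function on $Z_M$ into a plurisubharmonic function on an affine bundle over $B$. The essential point is that this operation does not create discs on which the function is constant, even without an exhaustion hypothesis.

This reduces the study of the base to Theorem \ref{thm:nonuniruled}, which is proved in Section \ref{sec:nonuniruled}. There we split off the flat part of the tangent bundle isometrically and show that the complement is not pseudoeffective. Section \ref{sec:proof} puts the pieces together and treats non-minimal surfaces.

\section{Notation and basic facts}

Manifolds are connected. We write $\Delta$ for the unit disc and psh for plurisubharmonic. The symbol $\PP$ denotes the Grothendieck projectivisation, and a vector bundle $\sW$ is called pseudoeffective if $\sO_{\PP(\sW)}(1)$ is.

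\subsection{Plurisubharmonic functions}

\begin{definition}
A psh function is \emph{non-degenerate} if it is continuous and is not constant on any non-constant holomorphic disc.
\end{definition}

A continuous strictly psh function is non-degenerate. If holomorphic functions separate the points of a manifold $Z$, choose a dense sequence $(f_k)$ in $\sO(Z)$. Then $\sum\varepsilon_k|f_k|^2$ is non-degenerate for sufficiently small $\varepsilon_k>0$. Replacing $\psi$ by $e^\psi$, we can always assume that a psh function is non-negative.

The next lemma is a psh version of \cite[Thm.~1.6]{HP24}, and it rests on the same theorem of Yang.

\begin{lemma}\label{lem:liouville}
Let $\sW\neq0$ be a vector bundle on a compact K\"ahler manifold, and let $A$ be an affine bundle modelled on $\sW^*$. If $\sW$ is not pseudoeffective, every psh function on $A$ is constant.
\end{lemma}

\begin{proof}
Write $A=\bar A\setminus D$, where $\bar A$ is a projective bundle and $D=\PP(\sW)$ has normal bundle $\sO_{\PP(\sW)}(1)$. By \cite[Thm.~1.5]{Yan19}, a line bundle which is not pseudoeffective has a metric whose curvature has a negative eigenvalue at every point. Extend such a metric from $D$ to $\sO_{\bar A}(D)$, and set $\rho:=-\log|s_D|^2$, where $s_D$ is the canonical section.

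The hyperplanes $\ker\partial\rho$ converge to $T_D$ as we approach $D$. So for $c\gg0$ the Levi form of $\rho$ has a negative eigenvalue on $\ker\partial\rho$ at every point $x$ with $\rho(x)=c$. Hence $x$ is the centre of an embedded disc contained in $\{\rho<c\}\cup\{x\}$. It follows that the maximum of a psh function on the compact set $\{\rho\le c\}$ is attained in the connected open set $\{\rho<c\}$. The function is therefore constant there, and we let $c\to\infty$.
\end{proof}

\subsection{A minimum principle}

Let $\sP\subset\End(\C^r)$ be the manifold of projectors of rank one. Its elements are the products $X=v\phi$ of a column $v$ and a row $\phi$ with $\phi v=1$. Let $\sP_0\subset\sP$ be the compact set of Hermitian projectors.

\begin{fact}[\cite{WM57}]\label{fact:WM}
Let $g\colon\partial\Delta\to\SL_r(\C)$ be bounded and measurable. Then there is a bounded holomorphic map $g_+\colon\Delta\to\SL_r(\C)$ whose radial limits satisfy $g_+\in g\cdot\SU_r$ almost everywhere.

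Indeed, the theorem of Wiener and Masani gives $gg^*=g_+g_+^*$ with $g_+$ outer. Then $\det g_+$ is an outer function of modulus one on $\partial\Delta$. So it is constant, and we can normalise it to be $1$.
\end{fact}

Given a complex manifold $T$ and a psh function $\psi\ge0$ on $T\times\sP$, we set
$$
\Psi(t,g):=\max_{X\in\sP_0}\psi(t,gXg^{-1}),\qquad
\psi^\flat(t):=\inf_{g\in\SL_r(\C)}\Psi(t,g).
$$
The function $\Psi$ is psh and invariant under right multiplication by $\SU_r$. The function $\psi^\flat$ does not change if we conjugate $\sP$ by a matrix depending on $t$. So $\psi^\flat$ is also defined when $\psi$ lives on the bundle $\sP(V)\subset\End V$ of rank one projectors of a vector bundle $V\to T$. If $r=1$ we have $\psi^\flat=\psi$.

Part (a) of the following lemma is a form of the minimum principle of Kiselman \cite{Kis78} and Loeb \cite{Loe85}.

\begin{lemma}\label{lem:minimum}
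\begin{enumerate}[\rm(a)]
\item The function $\psi^\flat$ is psh.
\item If $T$ is a disc and $\psi$ is non-degenerate, then $\psi^\flat$ is not constant.
\end{enumerate}
\end{lemma}

\begin{proof}
As an infimum of upper semicontinuous functions, $\psi^\flat$ is upper semicontinuous. For both parts we may assume that $T$ is a neighbourhood of $\bar\Delta$ in $\C$.

(a) Let $w>\psi^\flat$ be a continuous function on $\partial\Delta$. By semicontinuity and compactness there is a step function $g\colon\partial\Delta\to\SL_r(\C)$ with $\Psi(t,g(t))<w(t)$. Take $g_+$ as in Fact \ref{fact:WM}. The subharmonic function $\Psi(t,g_+(t))$ is bounded, and its radial upper limits are at most $w$ almost everywhere. Hence $\psi^\flat(0)\le\Psi(0,g_+(0))$ is at most the mean of $w$. Letting $w$ decrease to $\psi^\flat$ gives the submean inequality.

(b) We claim that $\{\Psi\le c\}\cap(\bar\Delta\times\SL_r(\C))$ is compact for every $c$. Otherwise it contains a sequence $(t_n,g_n)$ with $t_n\to t$ and $\|g_n\|\to\infty$. Setting $H_n:=(g_ng_n^*)^{-1}$ we have
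$$
g_n\sP_0g_n^{-1}=\Big\{\frac{vv^*H_n}{v^*H_nv}\ \Big|\ v\neq0\Big\}.
$$
A subsequence of $H_n/\|H_n\|$ converges to a singular matrix $H\ge0$ of norm one. Choose $v$ with $v^*Hv=1$ and $0\neq v'\in\ker H$. For every $s\in\C$ the projectors in $g_n\sP_0g_n^{-1}$ with image $\C(v+sv')$ converge to $(v+sv')v^*H$. By continuity, $\psi(t,\cdot)\le c$ on this affine line in $\sP$. So $\psi$ is constant on it, a contradiction. This proves the claim.

Suppose now that $\psi^\flat\equiv c$. By the claim, $\{\Psi=c\}$ is compact over $\partial\Delta$ and maps onto $\partial\Delta$. Choose a Borel section $g$ and apply Fact \ref{fact:WM}. The maximum principle gives $\Psi(t,g_+(t))\le c$ on $\Delta$, and equality holds since $\psi^\flat\equiv c$. Let $X\in\sP_0$ realise the maximum defining $\Psi(0,g_+(0))$. Then the subharmonic function
$$
t\mapsto\psi\big(t,g_+(t)Xg_+(t)^{-1}\big)
$$
attains its maximum at $0$. So it is constant, again a contradiction.
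\end{proof}

\subsection{Coordinates on canonical extensions}

Multiplying $\omega$ by a non-zero constant does not change $Z_M$, so we will ignore such factors. Represent $\omega$ by a real closed $(1,1)$-form with local potentials $\varphi_j$ on open sets $U_j$. Then $Z_M$ is glued from the cotangent bundles $T^*U_j$ by $\xi_k=\xi_j+\partial(\varphi_k-\varphi_j)$. The formula $\hat\xi:=\xi_j-\partial\varphi_j$ defines a diffeomorphism $Z_M\to T^*M$ which is affine on the fibres.

\begin{setup}\label{setup:bundle}
Let $f\colon M=\PP(\sE)\to B$ be the bundle of lines in $V:=\sE^*$, and let $r$ be the rank of $V$. After rescaling, $\omega$ is the sum of the tautological class and a class pulled back from $B$. So it has local potentials
$$
\log(v^*h_jv)\qquad\text{on }U_j\times\PP^{r-1}.
$$
Here $h_j$ is the matrix of a Hermitian metric $h$ on $V$ in a local frame, multiplied by $e^{\gamma_j}$, where the $\gamma_j$ are local potentials of a form on $B$. Thus $h_k=g_{jk}^*h_jg_{jk}$, where the holomorphic matrices $g_{jk}$ agree with the transition matrices of $V$ up to scalar functions.

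Over $U_j$ we identify $Z_M$ with $T^*U_j\times\sP$. The pair $(u,X=v\phi)$ corresponds to the point over $[v]$ with
$$
\hat\xi=u+\phi\,dv-\partial\log(v^*h_jv).
$$
Substituting $v_j=g_{jk}v_k$ gives the transition functions
\begin{equation}\label{eq:transition}
X_j=g_{jk}X_kg_{jk}^{-1},\qquad u_k=u_j+\tr(X_k\,g_{jk}^{-1}dg_{jk}).
\end{equation}
So $u_j-\tr(X_jh_j^{-1}\partial h_j)$ is independent of $j$. Together with $X$ it defines a homeomorphism from $Z_M$ onto $T^*B\times_B\sP(V)$.
\end{setup}

\begin{setup}\label{setup:split}
In Setup \ref{setup:bundle}, assume that $V=V_1\oplus\dots\oplus V_m$ with $V_l$ projectively flat of rank $r_l$. We choose $h$ such that the sum is orthogonal. We use only frames of $V_l$ compatible with the flat structure, so the blocks of $g_{jk}$ are scalar functions times constant matrices. From now on we drop the index of the chart and write $h_l$ and $X_{ll}$ for the diagonal blocks.

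The functions $\frac1{r_l}\log\det h_l$ are local potentials of a class $\beta_l$ on $B$. It is a positive multiple of the fibre integral of $\omega^{r_l}$ along $\PP(V_l^*)\to B$, so it is a K\"ahler class. By \eqref{eq:transition}, the projectors supported in the first block form a closed submanifold
$$
Z_B^{\beta_1}\times_B\sP(V_1)\subset Z_M.
$$
If $\psi\ge0$ is psh on $Z_M$, we denote by $\psi_1$ its restriction to this submanifold. By Lemma \ref{lem:minimum} we obtain a psh function $\psi_1^\flat$ on $Z_B^{\beta_1}$.

The trace-free part of $h_l^{-1}\partial h_l$ is a tensor. Hence
\begin{equation}\label{eq:uhat}
\hat u:=u-\sum_l\tr(X_{ll})\,\tfrac1{r_l}\partial\log\det h_l
\end{equation}
is globally defined, and $(\hat u,X)\colon Z_M\to T^*B\times_B\sP(V)$ is a homeomorphism.
\end{setup}

\begin{example}\label{ex:hirzebruch}
Let $M=\PP(\sO_{\PP^1}\oplus\sO_{\PP^1}(-d))$ with $d\ge0$. It is the quotient of an open set $U\subset\C^4$ by $G=(\C^*)^2$, whose weights are the classes $D_1,\dots,D_4$ of the toric divisors. The generalised Euler sequence gives
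$$
Z_M=\Big\{(x,y)\in U\times\C^4\ \Big|\ \sum x_iy_iD_i=\omega\Big\}\Big/G.
$$
No $D_i$ is proportional to the K\"ahler class $\omega$. So $G$ acts with finite stabilisers on the affine variety $\{\sum x_iy_iD_i=\omega\}\subset\C^8$. All orbits are therefore closed, and invariant polynomials separate them. Thus $Z_M$ satisfies (2), although $T_M$ is not nef for $d\ge1$.
\end{example}

\section{Projective bundles over tori}\label{sec:tori}

\begin{proposition}\label{prop:discs}
In Setup \ref{setup:split}, assume that $B$ is a torus and $\beta_1\neq\beta_2$. Then, for a suitable choice of $h$, there are a compact set $K\subset Z_M$ and a holomorphic $1$-form $\lambda\neq0$ on $B$ such that
$$
\psi_1^\flat\le\max_K\psi\qquad\text{on }\ \{\hat u\in\C\lambda\}\subset Z_B^{\beta_1}
$$
for every psh function $\psi\ge0$ on $Z_M$. In particular, every fibre of $Z_B^{\beta_1}\to B$ contains an affine line on which $\psi_1^\flat$ is constant.
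\end{proposition}

\begin{proof}
Write $B=\C^q/\Lambda$. Represent $\beta_l$ by $\ddb Q_l(z,z)$, where $Q_l$ is a positive definite Hermitian form, linear in the first variable. Multiplying the metric on $V_l$ by a positive function, we arrange that $\frac1{r_l}\ddb\log\det h_l=\ddb Q_l$.

Place the origin of $\C^q$ over an arbitrary point of $B$. On $\C^q$ we can work in a single chart. After multiplying the frame of $V_l$ by a holomorphic function we have
\begin{equation}\label{eq:normal}
h_l=e^{Q_l(z,z)}H_l(z),\qquad\det H_l=1.
\end{equation}
Since $Q_1\neq Q_2$, there are $w\in\C^q$ and a real number $d\neq0$ such that
$$
Q_1(w,w)=1,\qquad Q_2(\cdot,w)=(1+d)\,Q_1(\cdot,w).
$$
We set $\lambda:=Q_1(dz,w)$.

Fix $R>0$ and consider the disc $z=Rsw$, where $s\in\Delta$. Along this disc we have $\partial Q_1=R\bar s\lambda$ and $\partial Q_2=(1+d)R\bar s\lambda$. By Fact \ref{fact:WM} there are bounded holomorphic maps $g_l\colon\Delta\to\SL_{r_l}(\C)$ with $g_l^*H_lg_l=1$ almost everywhere on $\partial\Delta$. Choose unit vectors $e_l\in\C^{r_l}$, and set $b:=2s-1$ and $\varepsilon:=e^{-dR^2/2}$. We define
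\begin{align*}
v(s)&:=\big(g_1e_1,\ \varepsilon b\,g_2e_2,\ 0,\dots,0\big),\\
\phi(s)&:=\Big(\big(1+\tfrac{b^2}{d}\big)e_1^*g_1^{-1},\ -\tfrac{b}{\varepsilon d}\,e_2^*g_2^{-1},\ 0,\dots,0\Big),\\
u(s)&:=4R(1-s)\lambda.
\end{align*}
Since $\phi v=1$, the pair $(u,X=v\phi)$ defines a holomorphic disc in $Z_M$ with relatively compact image.

Almost everywhere on $\partial\Delta$ we have
$$
v^*hv=e^{R^2}(1+|b|^2),\qquad
\phi h^{-1}\phi^*=e^{-R^2}\Big(\big|1+\tfrac{b^2}d\big|^2+\big|\tfrac bd\big|^2\Big).
$$
So $\|X\|_h\le C$ there, with $C$ depending only on $d$. Moreover
$$
\tr X_{11}+(1+d)\tr X_{22}=1-b^2=4s(1-s),
$$
and \eqref{eq:uhat} yields
$$
\hat u(s)=4R(1-s)(1-|s|^2)\lambda.
$$
Thus almost all boundary values of the disc lie in the compact set
$$
K:=\{\hat u=0,\ \|X\|_h\le C\},
$$
and $\psi\le\max_K\psi$ on the whole disc.

At $s=\frac12$ we have $b=0$. So $\hat u=\frac32R\lambda$, and $X=g_1(\frac12)\,e_1e_1^*\,g_1(\frac12)^{-1}$ is supported in the first block. Since $e_1$ is arbitrary, we obtain $\psi_1^\flat\le\max_K\psi$ at the point of $Z_B^{\beta_1}$ given by $z=\frac12Rw$ and $\hat u=\frac32R\lambda$.

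The set $K$ does not change if we vary $R$, multiply $w$ by a number of modulus one, or move the origin. So the inequality holds wherever $\hat u\in\C^*\lambda$. It extends to $\hat u=0$ by the submean inequality, and Liouville's theorem gives the last statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ruled}]
Here $r_1=r_2=1$, and $\beta_1\neq\beta_2$ because $\deg L\neq0$. Set $S:=Z_E^{\beta_1}\subset Z_M$, so that $\psi_1^\flat=\psi|_S$. By Proposition \ref{prop:discs} this function is at most $\max_K\psi$ and is constant on the fibres of $S\to E$. It descends to a subharmonic function on $E$, so it is constant. For a holomorphic function, apply this to its real and imaginary parts.
\end{proof}

\begin{lemma}\label{lem:equal}
In Setup \ref{setup:split}, assume that $B$ is a torus and $\beta_1=\dots=\beta_m$. Then $V$ is projectively flat and $T_M$ is nef.
\end{lemma}

\begin{proof}
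We use the frames \eqref{eq:normal}. An element of $\Lambda$ acts on the $l$-th block by a holomorphic function $c_l(z)$ times a constant matrix of determinant one. Since all the $Q_l$ are equal, $|c_l|$ is independent of $l$. So the ratios $c_l/c_1$ are constant, and $V$ is projectively flat.

Thus $T_M\simeq T_{M/B}\oplus\sO_M^{\oplus q}$, and $T_{M/B}$ is a quotient of $f^*\End V$. The bundle $\End V$ is flat with abelian monodromy. It is therefore an iterated extension of flat line bundles, hence nef.
\end{proof}

\section{Non-uniruled manifolds}\label{sec:nonuniruled}

In this section $(M,\omega)$ is a compact K\"ahler manifold of dimension $n$ with $K_M$ pseudoeffective. Slopes are taken with respect to $\omega$. We will use the following results.

\begin{fact}\label{fact:inputs}
\begin{enumerate}[\rm(a)]
\item Every torsion-free quotient of $\Omega_M$ has pseudoeffective determinant \cite[Thm.~1.4]{CP25}.
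\item A saturated subsheaf of $T_M$ with $c_1=0$ is an integrable subbundle and a direct summand of $T_M$ \cite[Thm.~5.2]{LPT18}.
\item A polystable bundle of slope zero has a Hermitian metric with zero mean curvature \cite{UY86}. A bundle with $\mu_{\max}<0$ has a Hermitian metric with negative definite mean curvature \cite{LZZ21}.
\item Let $\mathfrak h\subset\mathfrak{sl}(W)$ be a complex Lie algebra acting irreducibly. If its prolongation $(W^*\otimes\mathfrak h)\cap(S^2W^*\otimes W)$ is not zero, then $\mathfrak h$ is $\mathfrak{sl}(W)$ or $\mathfrak{sp}(W)$ (E.~Cartan, see \cite{KN65}).
\end{enumerate}
\end{fact}

We need two lemmas on the tangent bundle. The first is in the spirit of \cite{HP19} and \cite[Prop.~1.10]{HP24}, and its first step follows \cite{PT13}.

\begin{lemma}\label{lem:decomposition}
After a finite \'etale cover we have $T_M=\sF\oplus\sH$, where $\sF$ is Hermitian flat and $\sH$ is zero or not pseudoeffective.
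\end{lemma}

\begin{proof}
\emph{Step 1. Splitting off the part of slope zero.}
By Fact \ref{fact:inputs}(a), a saturated subsheaf of $T_M$ has non-positive slope, and it has $c_1=0$ if the slope is zero. Applying Fact \ref{fact:inputs}(b) repeatedly to stable subsheaves of slope zero, we get $T_M=\sS\oplus\sG$. Here $\sS$ is polystable of slope zero, and all non-zero subsheaves of $\sG$ have negative slope. We equip both summands with the metrics from Fact \ref{fact:inputs}(c).

Let $H$ be the closure of the holonomy group of $\sS$. After a finite \'etale cover the compact group $H$ is connected. Decomposing into irreducible $H$-modules gives
$$
\sS=\sF\oplus\sC,\qquad\sC=\sC_1\oplus\dots\oplus\sC_m,
$$
where $\sF$ is flat and the $\sC_l$ are irreducible with curvature $\Theta_l\neq0$. We set $\sH:=\sC\oplus\sG$.

The form $\tr\Theta_l$ is closed and primitive, hence harmonic. It vanishes since $c_1(\sC_l)=0$. In particular $\sC_l$ has rank at least two.

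\emph{Step 2. The holonomy algebra.}
Let $W_l$ be a fibre of $\sC_l$. Let $\mathfrak h_l$ be the intersection of $\mathfrak{sl}(W_l)$ with the image of $\operatorname{Lie}(H)\otimes\C$. By Schur's lemma $\mathfrak h_l$ is the semisimple part of this image, so it acts irreducibly. We use the same letter for the corresponding parallel subbundle of $\End\sC_l$. The Atiyah class $a_l=[\Theta_l]$ lies in $H^1(M,\Omega_M\otimes\mathfrak h_l)$. It is not zero, since $\int\tr(\Theta_l^2)\wedge\omega^{n-2}$ is a non-zero multiple of $\|\Theta_l\|^2_{L^2}$.

The Atiyah class of $T_M$ is represented by the second derivatives of coordinate changes. So it lies in $H^1(M,S^2\Omega_M\otimes T_M)$, cf.\ \cite{Kap99}. Since $\sC_l$ is a direct summand of $T_M$, we deduce that
\begin{equation}\label{eq:atiyah}
a_l\in H^1(M,S^2\sC_l^*\otimes\sC_l)\cap H^1(M,\sC_l^*\otimes\mathfrak h_l).
\end{equation}
Representations of $H$ are completely reducible, so $H^1$ commutes with intersections of parallel subbundles. Thus the prolongation of $\mathfrak h_l$ is not zero, and $\mathfrak h_l$ is $\mathfrak{sl}(W_l)$ or $\mathfrak{sp}(W_l)$.

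Let $\mathfrak g\subset\bigoplus\mathfrak h_l$ be the complexified holonomy algebra of $\sC$. It is normalised by $H$. So its image in the simple algebra $\mathfrak h_l$ is a non-zero ideal, hence all of $\mathfrak h_l$. We claim that $\mathfrak g=\bigoplus\mathfrak h_l$. Otherwise, by Goursat's lemma, two projections $\mathfrak g\to\mathfrak h_k$ and $\mathfrak g\to\mathfrak h_l$ with $k\neq l$ have the same kernel. This gives a parallel isomorphism $\mathfrak h_k\simeq\mathfrak h_l$ sending $\Theta_k$ to $\Theta_l$. By \eqref{eq:atiyah}, the class $a_l$ then lies both in $H^1(M,\sC_k^*\otimes\mathfrak h_l)$ and in $H^1(M,\sC_l^*\otimes\mathfrak h_l)$. These are different direct summands of $H^1(M,\Omega_M\otimes\mathfrak h_l)$, so $a_l=0$, a contradiction.

\emph{Step 3. The bundle $\sH$ is not pseudoeffective.}
Let $\chi$ be the curvature form of $\sO_{\PP(\sH)}(1)$ for the induced metric. Suppose that $\chi+\ddb w\ge0$ for some quasi-psh function $w$. At a point $[\xi]$, $\xi\in\sH^*$, where $w$ is maximal we have $\chi\ge0$. The trace of $\chi$ on the horizontal space at $[\xi]$ is negative unless $\xi\in\sC^*$. So $\sC\neq0$, and $w$ is not identically $-\infty$ on $P:=\PP(\sC)$. We obtain a closed positive current $T$ on $P$ in the class of $\chi$.

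On $P$ we write $\chi=\chi_v+\chi_h$ for the vertical and horizontal parts, and $k$ for the rank of $\sC$. Since the mean curvature of $\sC$ vanishes, we have $\chi_h\wedge\omega^{n-1}=0$. Therefore
$$
\int_PT\wedge\chi_v^{k-1}\wedge\omega^{n-1}=\int_P\chi^k\wedge\omega^{n-1}=0,
$$
that is, the horizontal trace of $T$ is zero. By positivity, $\iota_YT=0$ for all horizontal vector fields $Y$. As $T$ is closed, it is invariant under their flows. So $T$ is also annihilated by the images of horizontal fields under compositions of these flows.

By the orbit theorem \cite{Sus73}, these fields span at $[\xi]$ the tangent space of the set of all parallel transports of $[\xi]$. Their complex span thus contains the horizontal space and the image of $\mathfrak g\cdot\xi$. By Step 2 it is the whole tangent space as soon as all the components $\xi_l\in\sC_l^*$ are non-zero. So the closed positive $(1,1)$-current $T$ is supported in codimension two, and hence is zero. This is absurd, since $\chi$ is positive on the fibres of $P\to M$.
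\end{proof}

For a foliation with flat tangent bundle, a holomorphic splitting of the universal cover is proved in \cite{DPPT24}. We need an isometric one. When $K_M$ is semipositive it is due to Touzet \cite[Lemme 4.1]{Tou09}.

\begin{lemma}\label{lem:parallel}
Let $T_M=\sF\oplus\sH$ with $\sF$ Hermitian flat. Then the class of $\omega$ contains a K\"ahler metric for which the local flat sections of $\sF$ are parallel.
\end{lemma}

\begin{proof}
We may assume that $\sF$ has rank $p\ge1$. The projection $T_M\to\sF$ is a holomorphic $1$-form with values in a Hermitian flat bundle, so it is closed. On the universal cover it is the differential of a map $z\colon\tilde M\to\C^p$. Since $\sF$ is integrable, its flat sections commute. They are complete, so $\tilde M\simeq\C^p\times Y$, and they generate the translations $\tau_a$, $a\in\C^p$. Deck transformations act on $\C^p$ by isometries. Hence the average of $\tau_a^*$ over a ball $\{|a|\le R\}$ defines an operator $\operatorname{Av}_R$ on forms and currents on $M$. By the homotopy formula it preserves cohomology classes.

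\emph{Step 1. An invariant measure} (cf.\ \cite{Dem02}).
The line bundle $\det\sH^*=K_M\otimes\det\sF$ is pseudoeffective. A singular metric with psh weights $\phi$ defines a form on $M$ with bounded coefficients,
$$
\nu=e^{\phi(z,y)}\prod_j i\,dy_j\wedge d\bar y_j,
$$
where $y$ denotes local coordinates on $Y$. Set $\eta:=i\sum dz_j\wedge d\bar z_j$. The current $\ddb\nu\wedge\eta^{p-1}$ is exact, and it is positive because $\Delta_ze^\phi\ge0$. So it vanishes. Thus $e^\phi$ is harmonic in $z$, and being non-negative it is independent of $z$. It follows that $\mu:=\nu\wedge\eta^p$ is invariant under translations. We normalise it by $\int_M\mu=\int_M\omega^n$.

\emph{Step 2. An invariant current with bounded potential.}
The measure $\mu$ has bounded density. By \cite{Kol98,Kol03} there is a unique positive current $T=\omega+\ddb\varphi$ with $\varphi$ continuous and $T^n=\mu$. All the translates of $T$ on $\tilde M$ solve the same equation. By the mixed Monge--Amp\`ere inequality \cite{Kol03}, any convex combination $T'$ of them satisfies $(T')^n\ge\mu$. Passing to a locally uniform limit of potentials gives $(\operatorname{Av}_RT)^n\ge\mu$. Both sides have the same mass on $M$, so $\operatorname{Av}_RT=T$ by uniqueness.

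For a positive test form $\alpha$ on $\tilde M$, the function $a\mapsto\langle\tau_a^*T,\alpha\rangle$ is therefore non-negative and harmonic, hence constant. So $T$ is invariant, which means that
$$
\tau_a^*\omega=\omega+\ddb u_a,\qquad u_a:=\varphi-\varphi\circ\tau_a.
$$
The functions $u_a$ are uniformly bounded, and they are smooth by elliptic regularity.

\emph{Step 3. An invariant metric.}
Set $e_a:=\tr_\omega\tau_a^*\omega$, so that $\Delta_\omega u_a=e_a-n$. The Chern--Lu inequality for $\tau_a$ reads $\Delta_\omega\log e_a\ge-C-Ce_a$, where $C$ depends only on the curvature of $\omega$. Thus
$$
\Delta_\omega\big(\log e_a+(C+1)u_a\big)\ge e_a-C'.
$$
Evaluate this at a maximum of $\log e_a+(C+1)u_a$ on the compact space $(\tilde M\times\{|a|\le R\})/\pi_1(M)$. We obtain a bound for $e_a$ which is independent of $R$. Using it for $a$ and $-a$, we see that the metrics $\tau_a^*\omega$ are uniformly equivalent to $\omega$. By the Cauchy estimates for the maps $\tau_a$, they are bounded in $C^\infty$.

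So $\operatorname{Av}_R\omega$ converges, along a sequence $R\to\infty$, to a translation invariant K\"ahler form in the class of $\omega$. Let $v$ be a flat section of $\sF$. For the new metric both $v$ and $iv$ are holomorphic Killing fields. Hence $\nabla v$ and $i\nabla v$ are both skew-Hermitian, and $\nabla v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonuniruled}]
The canonical extension commutes with \'etale base change, so we may assume that $T_M=\sF\oplus\sH$ as in Lemma \ref{lem:decomposition}. We use the metric from Lemma \ref{lem:parallel}, and replace $\sH$ by the isomorphic bundle orthogonal to $\sF$. Since $M$ is not an \'etale quotient of a torus, $\sH\neq0$ by Bieberbach's theorem.

By de Rham's theorem $\tilde M=\C^p\times Y$ is a K\"ahler product. So the pull-back of $Z_M$ to $\tilde M$ is $Z_{\C^p}\times Z_Y$, and $\pi_1(M)$ acts diagonally. Let $\psi\geq 0$ be psh on $Z_M$. For $R>0$ and $y\in Z_Y$ set
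$$
\psi_R(y):=\sup\{\psi(x,y)\mid x\in Z_{\C^p},\ |\hat x|\le R\}.
$$
The sets $\{|\hat x|\le R,\ |\hat y|\le R'\}$ have compact image in $Z_M$, so $\psi_R$ is locally bounded. Its upper semicontinuous regularisation is psh and $\pi_1(M)$-invariant. It therefore defines a psh function on $(\C^p\times Z_Y)/\pi_1(M)$, which is an affine bundle over $M$ modelled on $\sH^*$. By Lemma \ref{lem:liouville} it is constant.

Thus $\psi(x,\cdot)$ is bounded for every $x$. By Liouville's theorem it is constant on the fibres of $Z_Y\to Y$, and these have positive dimension.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We start with type (A). For the application to surfaces we need non-degeneracy only over a part of the base.

\begin{proposition}\label{prop:A}
Let $M\to B$ be of type {\rm(A)}. Assume that there is a psh function $\psi\ge0$ on $Z_M$ which is non-degenerate over a non-empty open subset of $B$. Then, after a finite \'etale base change, $B$ is a torus and $\sE$ is projectively flat. In particular $T_M$ is nef.
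\end{proposition}

\begin{proof}
We are in Setup \ref{setup:split}. Over the given open set, Lemma \ref{lem:minimum} shows that the psh function $\psi_1^\flat$ is not constant on any affine line in a fibre of $Z_B^{\beta_1}\to B$. By Theorem \ref{thm:nonuniruled} we may assume, after an \'etale base change, that $B$ is a torus. Proposition \ref{prop:discs} now gives $\beta_l=\beta_1$ for all $l$. We conclude by Lemma \ref{lem:equal}, since nefness descends under finite \'etale maps.
\end{proof}

\begin{proposition}\label{prop:B}
If $M$ is of type {\rm(B)}, there is no non-degenerate psh function on $Z_M$.
\end{proposition}

\begin{proof}
The manifold $B$ is projective, and we fix a polarisation. Write $T_B=\sS\oplus\sG$ as in Step 1 of the proof of Lemma \ref{lem:decomposition}, and let $k$ be the rank of $\sG$. The line bundle $\det\sG^*\subset\Omega_B^k$ is numerically equivalent to $K_B$, so it is big. Bogomolov's inequality $\kappa(\det\sG^*)\le k$ forces $\sS=0$. Hence $\mu_{\min}(\Omega_B)>0$.

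Let $C\subset B$ be a general complete intersection curve of large degree. By the Mehta--Ramanathan theorem, $\Omega_B|_C$ is ample. Moreover the Harder--Narasimhan filtration of $V=\sE^*$ is a filtration by subbundles near $C$, and it restricts to that of $V|_C$. Let $\sQ\subset\End V|_C$ be the bundle of endomorphisms preserving it. This is an iterated extension of semistable bundles of non-negative slope, so it is nef.

In Setup \ref{setup:bundle} we use frames adapted to the filtration near $C$. Then the rule
$$
A_k=g_{jk}^{-1}A_jg_{jk}+g_{jk}^{-1}dg_{jk}
$$
defines an affine bundle $\mathbb A\to C$ modelled on the ample bundle $\Omega_B|_C\otimes\sQ$. By \eqref{eq:transition} we have a holomorphic map
$$
\Phi\colon\mathbb A\times_C\sP(V|_C)\to Z_M,\qquad(A,X)\mapsto(\tr(XA),X).
$$
Let $\psi\ge0$ be psh on $Z_M$. The dual of an ample bundle is not pseudoeffective. So $(\psi\circ\Phi)^\flat$ is constant on $\mathbb A$ by Lemmas \ref{lem:minimum}(a) and \ref{lem:liouville}. On the other hand, if $\Delta\subset\mathbb A$ is a local section over $C$, then $\Phi$ is injective on $\Delta\times\sP$. By Lemma \ref{lem:minimum}(b), $\psi$ cannot be non-degenerate.
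\end{proof}

We are left with non-minimal ruled surfaces. The use of Lelong numbers in the next proof is inspired by the study of their tangent bundles in \cite{JLZ23}.

\begin{proposition}\label{prop:C}
Let $M$ be a non-minimal surface which is birationally ruled over a curve $B$ of positive genus. Then there is no non-degenerate psh function on $Z_M$.
\end{proposition}

\begin{proof}
Suppose that $\psi\ge0$ is such a function. Let $M\to M'$ be a birational morphism onto a smooth surface. The push-forward of $\omega$ is a K\"ahler class, and the two canonical extensions agree over the complement of a finite subset of $M'$. Since psh functions extend in codimension two \cite{GR56}, we obtain a psh function on $Z_{M'}$ which is non-degenerate over this complement. By Proposition \ref{prop:A}:
\begin{itemize}
\item[$(*)$] $B$ is elliptic, and every $\PP^1$-bundle over $B$ which is a blow-down of $M$ has nef tangent bundle. The same holds after any finite \'etale base change.
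\end{itemize}

Fix such a blow-down $M_0\to B$. By Proposition \ref{prop:A} it becomes flat after an \'etale base change. After a further base change its abelian monodromy group lies in a one-parameter subgroup of $\mathrm{PGL}_2(\C)$. Setting $N:=-K_{M_0}=T_{M_0/B}$, we then have $T_{M_0}\simeq\sO_{M_0}\oplus N$, and $N$ has a section $s\neq0$. Note that $N$ is nef and $N^2=0$. The morphism $M\to M_0$ factors through the blow-up $\sigma\colon M_1\to M_0$ of a point $p$, with exceptional curve $F$.

\emph{Step 1. There is no irreducible curve $\Gamma\ni p$ with $N\cdot\Gamma=0$.}
Since $M_0$ has Picard number two, such a curve is numerically proportional to $N$. So $\Gamma^2=0$, and $\Gamma$ has arithmetic genus one. As it dominates $B$, it is smooth and \'etale over $B$. After the base change $\Gamma\to B$ we get a section of square zero through a point that is blown up. The elementary transformation at this point produces a $\PP^1$-bundle with a curve of square $-1$. This contradicts $(*)$.

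\emph{Step 2. The class $\sigma^*N-\frac12F$ is pseudoeffective.}
By Lemma \ref{lem:liouville} the bundle $T_{M_1}$ is pseudoeffective. So there is a psh function $\ell\not\equiv-\infty$ on $T^*M_1$ with
$$
\ell(t\xi)=\ell(\xi)+\log|t|,\qquad\ell(\xi)\le\log|\xi|.
$$
For $a\in\C$, consider the nowhere vanishing section $\xi=(as,1)$ of $\Omega_{M_0}\otimes N\simeq N\oplus\sO_{M_0}$. As $a$ varies, the corresponding lines fill an open subset of $T^*M_0$. So $\ell(\sigma^*\xi)\not\equiv-\infty$ for some $a$. In local trivialisations of $N$, the functions $\ell(\sigma^*\xi)$ are then the psh weights of a singular metric on $N$.

Choose coordinates at $p$ with $\xi(p)=dx_1$. In the chart $x_1=x_2y$ of $M_1$ we have $|\sigma^*\xi|=O(|x_2|+|y|)$. Hence $\ell(\sigma^*\xi)\le\log\delta+O(1)$ on the torus $|x_1|=\delta^2$, $|x_2|=\delta$. By the maximum principle the same bound holds on the ball of radius $\delta^2$. So the Lelong number at $p$ is at least $\frac12$, which proves the claim.

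\emph{Step 3. Conclusion.}
Let $\sigma^*N-\frac12F=P+D$ be the Zariski decomposition, with $P$ nef and $D$ effective. Since $\sigma^*N$ is nef and has degree zero on the left-hand side, it has degree zero on $P$ and on every component of $D$. By the Hodge index theorem $P$ is numerically a multiple of $\sigma^*N$. So $D\cdot F=\frac12$, and some component of $D$ other than $F$ meets $F$. Its image in $M_0$ contradicts Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By the classification of surfaces, a manifold of type (C) is either of type (A) or as in Proposition \ref{prop:C}. Clearly (3) implies (1) and (2). Each of (1) and (2) provides a non-degenerate psh function on $Z_M$. So each implies (4) by Propositions \ref{prop:A}, \ref{prop:B} and \ref{prop:C}.

Finally assume that $T_M$ is nef. The surfaces of Proposition \ref{prop:C} contain a $(-1)$-curve, so they do not occur. Thus $M$ is a projective bundle over a manifold $B$ with $T_B$ nef and $K_B$ pseudoeffective. By \cite{DPS94}, $B$ is an \'etale quotient of a torus. M\"uller proves that $Z_M$ is Stein if $T_M$ is nef and the Fano fibres of the Albanese map of a suitable \'etale cover have big tangent bundle \cite[Thm.~0.2 and its proof]{Mue25}. Here these fibres are projective spaces, so (3) holds.
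\end{proof}

\end{document}
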